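\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\KP}{K}
\newcommand{\cnd}{\mskip 1mu|\mskip 1mu}
\let\le=\leqslant
\let\ge=\geqslant
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{A Short Proof of the Gap for Prefix Information Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bauwens proved that a self-delimiting program that maps $x$ to $y$ and $y$
to $x$ may have to be longer than $\max(\KP(x\cnd y),\KP(y\cnd x))$ by an
unbounded amount. We give a simpler proof, in which one step, guided by
Kraft's inequality, is repeated until it produces a counterexample. The proof
treats all four versions of prefix information distance at once and gives a
gap of $\log\log n-\log\log\log n-O(1)$ for strings of length~$n$.
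\end{abstract}

\section{Introduction}

The conditional Kolmogorov complexity of a string $y$ given a string $x$ tells
us how many bits we must send to someone who knows $x$ and wants to learn~$y$.
Suppose that the same message should also allow someone who knows $y$ to
learn~$x$. The minimal length of such a message is the \emph{information
distance} of Bennett, G\'acs, Li, Vit\'anyi and Zurek~\cite{bglvz}. They proved
that for self-delimiting programs this distance exceeds the obvious lower bound
\[
 E_1(x,y)=\max(\KP(x\cnd y),\KP(y\cnd x))
\]
by at most a logarithmic term; here $\KP$ is prefix complexity.

Is the logarithmic term needed? For plain complexity it is
not~\cite{vitanyi}, and the same was claimed for prefix complexity
in~\cite{mahmud}. Bauwens~\cite[Theorem~4]{revisited} refuted this claim. He
considered four versions of the prefix distance and showed that even the
smallest one exceeds $E_1$ by an unbounded amount, noting that his argument
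gives $\log\log n-O(\log\log\log n)$ for $n$-bit strings. The result appears
again, with the bound $\Omega(\log\log n)$, in the extended
paper~\cite[Theorem~1.2]{precise}.

Both papers use a game argument, which incorporates simplifications by Shen;
we know of no other proof. In~\cite{revisited} the theorem is reduced, through
semimeasures, to a family of games in which one player puts weights on the
edges of a graph and the other answers with intervals of the Cantor space. The
winning strategy goes through stages with increasing weights, each divided
into substages, and ends with a special move. One has to track the measure of
the space that has become unusable, its growth during each stage, and the
weight spent to obtain this growth. The strategy is then adapted to the
bipartite distance.

We keep three ideas of that proof: asking for programs along the edges of many
stars, retaining only leaves that received the same program, and using widely
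spaced program lengths, so that a few long programs obstruct many short ones.
The last idea is credited in~\cite{revisited} to G\'acs~\cite{gacs}; a similar
fragmentation effect underlies Robson's lower bound for storage
allocation~\cite{robson}. What is new is the choice of the length. We do not go
through the lengths in order. Before each step we choose one afresh, and
Kraft's inequality shows that a suitable length \emph{always} exists
(Lemma~\ref{lem:length}). So there is only one kind of step, and there is no
measure whose growth must be tracked. One count of the steps shows that the
construction ends, that $n$-bit strings suffice for it, and that the
conditional complexities are small.

Section~\ref{sec:definitions} recalls the definitions, and
Section~\ref{sec:counterexample} contains the theorem with its complete proof.
In Section~\ref{sec:threshold} we observe that the same proof gives
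counterexamples at distance almost $\log n$.

\section{Prefix complexity and information distance}\label{sec:definitions}

Strings are binary, $|p|$ is the length of $p$, and logarithms have base~$2$.
Two strings are \emph{compatible} if one is a prefix of the other. A set is
\emph{prefix-free} if no two different elements of it are compatible. Such a
set $B$ satisfies Kraft's inequality $\sum_{p\in B}2^{-|p|}\le1$.

A \emph{machine} is a partial computable function $U(p,x)$ that maps a program
$p$ and an input $x$ to a string. It is \emph{prefix-free} if for each $x$ the
programs $p$ for which $U(p,x)$ is defined form a prefix-free set. It is
\emph{prefix-stable} if $U(p,x)=y$ implies $U(p',x)=y$ for every extension $p'$
of~$p$. On a fixed input, a prefix-stable machine therefore cannot give
different outputs for compatible programs.

About prefix complexity we need only its defining property
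(see~\cite[chapter~4]{suv}): for every prefix-free machine $V$ there is a
constant $c$ such that $V(p,x)=y$ implies $\KP(y\cnd x)\le|p|+c$.

For two machines $U$ and $U'$ let
\[
 E_{U,U'}(x,y)=\min\{|p|\colon U(p,x)=y\text{ and }U'(p,y)=x\},
\]
where the minimum of the empty set is~$\infty$. We may require both machines to
be prefix-free or both to be prefix-stable, and we may require $U=U'$ or allow
them to differ (the \emph{bipartite} case). Each of the four resulting classes
of functions has an element that is minimal up to $O(1)$. These are the four
\emph{prefix information distances} of~\cite{revisited}.

A prefix-free machine extends to a prefix-stable one: run it on all prefixes of
the program in parallel. This can only decrease $E_{U,U'}$. Hence a lower bound
for all pairs of prefix-stable machines is a lower bound for all four
distances.

\section{A counterexample}\label{sec:counterexample}

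\begin{theorem}\label{th:main}
Let $U$ and $U'$ be prefix-stable machines. For every sufficiently large $n$
there are strings $x\ne y$ of length $n$ such that
\[
 E_{U,U'}(x,y)\ge E_1(x,y)+\log\log n-\log\log\log n-O(1),
\]
where the constant does not depend on~$n$. In particular, each of the four
prefix information distances exceeds $E_1$ by an unbounded amount.
\end{theorem}

We describe an algorithm that picks pairs $(x,y)$ and waits until $k$-bit
programs for them appear (Section~\ref{subsec:algorithm}). Each of these pairs
has $E_1(x,y)\le k-s+O(1)$, where $s$ is the desired gap
(Section~\ref{subsec:enough}), and for one of them the algorithm waits forever
(Section~\ref{subsec:forever}).

\subsection{The algorithm}\label{subsec:algorithm}

Given a large $n$, take the largest integer $\ell$, and then the largest
integer $s$, such that
\begin{equation}\label{eq:parameters}
 \ell\,2^{\ell+1}\le n,\qquad s\,2^{s+1}\le\ell .
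\end{equation}
Then $\ell=\log n-\log\log n+O(1)$ and $s=\log\log n-\log\log\log n+O(1)$. The
$2^s$ numbers
\[
 k=\ell-2sj\qquad(0\le j<2^s)
\]
are called \emph{levels}. They satisfy $2s\le k\le\ell$. If the length of a
string is a level, its \emph{stem} is obtained by deleting its last $2s$ bits.

Relative to a finite set $P$ of strings, call a string \emph{free} if it is
compatible with no element of~$P$, and \emph{isolated} if its stem is free.
Note that every extension of a free string is free.

\begin{lemma}\label{lem:length}
For every $P$ there is a level $k$ such that at most $2^{k-s}$ strings of
length $k$ are free but not isolated.
\end{lemma}

\begin{proof}
Consider the strings, of all levels, that are free but not isolated. They form
a prefix-free set. Indeed, if one of them, $p$, were a proper prefix of
another, $q$, then $|p|\le|q|-2s$, so the stem of $q$ would extend $p$ and be
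free. By Kraft's inequality, one of the $2^s$ levels contributes at most
$2^{-s}$ to the sum of $2^{-|p|}$ over this set.
\end{proof}

The algorithm starts with $P=\varnothing$ and $Y=\{0,1\}^n$ and repeats the
following \emph{round}. All choices are made by some fixed computable rule.
\begin{enumerate}
\item Choose a level $k$ as in Lemma~\ref{lem:length} for the current set~$P$.
\item Split $Y$ into groups of $2^{k-s+1}$ strings. In each group call one
string the \emph{center} and the others \emph{leaves}.
\item For every leaf $y$, with $x$ the center of its group, search for a
$k$-bit string $p_y$ such that $U(p_y,x)=y$ and $U'(p_y,y)=x$. Wait until all
these searches succeed.
\item Choose an isolated $k$-bit string $p$ that equals $p_y$ for at least
$\#Y/2^{2\ell}$ leaves~$y$. Add $p$ to $P$, and replace $Y$ by a set of exactly
$\#Y/2^{2\ell}$ of these leaves.
\end{enumerate}
We check in Lemma~\ref{lem:possible} that steps 2 and 4 can always be carried
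out. Observe that a center leaves $Y$ at the end of its round and never
returns.

\begin{lemma}\label{lem:count}
At most $2^{k-2s}$ rounds of level $k$ are completed, and fewer than $2^\ell$
rounds are completed in total.
\end{lemma}

\begin{proof}
The stem of the string chosen in step 4 is free at that moment. The stems of
the strings chosen earlier are not, being prefixes of elements of~$P$. So all
these stems are different. A round of level $k$ produces a stem of length
$k-2s$, and all stems are shorter than~$\ell$.
\end{proof}

\subsection{It is enough to wait forever}\label{subsec:enough}

\begin{lemma}\label{lem:cheap}
If $x$ is the center and $y$ is a leaf of the same group in a round of level
$k$, completed or not, then $E_1(x,y)\le k-s+O(1)$.
\end{lemma}

\begin{proof}
Either string determines $n$, and so allows us to compute $\ell$ and $s$ and to
run the algorithm.

Given $x$, run it until $x$ becomes a center, which happens only once. This
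reveals $k$ and the group of~$x$. Then read exactly $k-s+1$ bits, the position
of $y$ in this group.

Given $y$, read $s$ bits that specify the level~$k$. Then read exactly $k-2s+1$
bits that specify the number of earlier rounds of level $k$; by
Lemma~\ref{lem:count} this number is at most $2^{k-2s}$. Run the algorithm
through step 2 of the round so specified, and output the center of the group
of~$y$.

Both procedures know when to stop reading, so they define prefix-free machines
(undefined on programs with missing or extra bits). These machines do not
depend on $n$, and each uses $k-s+1$ bits.
\end{proof}

Now suppose that in some round, of level $k$, the search in step 3 never
succeeds for a leaf $y$ with center~$x$. Then no $k$-bit program works for this
pair. No shorter program works either, since by prefix-stability it could be
padded to length~$k$. Thus
\begin{equation}\label{eq:gap}
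 E_{U,U'}(x,y)>k\ge E_1(x,y)+s-O(1),
\end{equation}
which is the statement of Theorem~\ref{th:main}.

\subsection{Why some search never ends}\label{subsec:forever}

\begin{lemma}\label{lem:possible}
Steps 2 and 4 can be carried out whenever they are reached.
\end{lemma}

\begin{proof}
After $t$ completed rounds we have $\#Y=2^{n-2\ell t}$. Since $t<2^\ell$ by
Lemma~\ref{lem:count} and $n\ge2\ell\,2^\ell$, the number $\#Y$ is a multiple
of $2^{2\ell}$. The size of a group is a power of two not exceeding $2^\ell$.
So step 2 is possible, and it creates at least $\#Y/2^\ell$ groups.

For step 4, consider a group with center $x$ and one of its leaves~$y$. We
claim that $p_y$ is free. Any $q\in P$ was chosen in an earlier round, and $y$
stayed in $Y$ after that round, so $U'(q,y)$ is one of the centers of that
round. This center is no longer in $Y$, hence
\[
 U'(q,y)\ne x=U'(p_y,y).
\]
As $U'$ is prefix-stable, $q$ and $p_y$ are incompatible. The claim follows.

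Different leaves of the group have different strings $p_y$, because
$U(p_y,x)=y$. So the group gives $2^{k-s+1}-1>2^{k-s}$ different free strings
of length $k$, and by the choice of $k$ one of them is isolated. This holds for
every group, so $p_y$ is isolated for at least $\#Y/2^\ell$ leaves~$y$. There
are at most $2^\ell$ strings of length $k$, so one isolated string is shared by
at least $\#Y/2^{2\ell}$ leaves.
\end{proof}

By Lemma~\ref{lem:count}, some round is never completed. By
Lemmas~\ref{lem:length} and~\ref{lem:possible}, this can only be because one of
the finitely many searches in step 3 never ends. So~\eqref{eq:gap} holds for
some pair, and Theorem~\ref{th:main} is proven.\qed

\section{The gap persists if the distance is almost logarithmic}
\label{sec:threshold}

Bauwens also proved that for $n$-bit strings with $E_1(x,y)\ge1.01\log n$ all
four distances equal $E_1(x,y)+O(1)$, see~\cite[Theorem~1.1]{precise}. Changing
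one parameter above shows that $1.01$ cannot be replaced by any constant
below~$1$. In this section, and only here, we use the upper bound
of~\cite[Theorem~3.3]{bglvz}: the prefix-free non-bipartite distance is at most
$E_1(x,y)+O(\log(E_1(x,y)+2))$.

\begin{theorem}
Let $0<\alpha<1$. For every sufficiently large $n$ there are $n$-bit strings
$x,y$ with $E_1(x,y)\ge\alpha\log n$ for which all four prefix information
distances are at least $E_1(x,y)+\log\log n-\log\log\log n-O(1)$.
\end{theorem}

\begin{proof}
Let $E_{U,U'}$ be the bipartite prefix-stable distance, which is the smallest
of the four up to $O(1)$. Fix a rational $\delta$ with $0<\delta<1-\alpha$.
Keep $\ell$ as before, and let $s$ be the largest integer with
$s\,2^{s+1}\le\delta\ell$. This changes $s$ by $O(1)$. The proof
of~\eqref{eq:gap} used only that $\ell$ and $s$ are positive, computable from
$n$, and satisfy~\eqref{eq:parameters}, so it still applies. Now every level
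exceeds $(1-\delta)\ell$. For the pair in~\eqref{eq:gap} we have
$E_1(x,y)\le\ell+O(1)$, and the upper bound just quoted gives
\[
 (1-\delta)\ell<k<E_{U,U'}(x,y)\le E_1(x,y)+O(\log\ell).
\]
Since $\ell=(1-o(1))\log n$, it follows that $E_1(x,y)\ge\alpha\log n$ for
large~$n$.
\end{proof}

\begin{remark}
The term $\log\log\log n$ arises because $2^s$ levels, spaced $2s$ apart, have
to fit below $\log n$. We do not know whether this term can be removed.
\end{remark}

\end{document}
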